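# The Quantum Tachyon Field at the Singularity of the Two-Dimensional Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract**

The hyperbolic transform of the fermion phase space density of the $c=1$ matrix model behaves semiclassically as the tachyon in the two-dimensional black hole. We prove that at any nonzero string coupling this operator, averaged only along Killing orbits, is infinitely differentiable across the singularity, and so are all its correlation functions. Its unaveraged expectation value there is bounded in terms of the energy of the state. At weak coupling we determine the operator near the singularity, with an error bound. The classical logarithm is replaced by an integral of Scorer's function and saturates at $\frac23\ln(1/g_{\rm str})$.

## 1. Introduction

The double-scaled $c=1$ matrix model is a theory of free fermions in an inverted oscillator potential. Dhar, Mandal and Wadia [1,2] found in it a bilinear $\hat T(u,v)$ whose small fluctuations obey, at weak coupling, the tachyon equation in the black hole of [5]. These fluctuations diverge logarithmically at the curvature singularity. The main claim of that work, set out in Dhar's lectures [3] and in [4], is that the exact theory removes the divergence.

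The evidence is of three kinds. The exact static background is finite at the singularity [1]. So is the exact one-particle wave function of a related transform, as Das showed [6]. For excited states there is a calculation in the classical fermi fluid and a qualitative argument based on $W_\infty$ rotations [2–4]. All of this concerns mean values or one-particle amplitudes. It leaves open whether the quantum fluctuations are finite, which states are regular, and what operator replaces the logarithm. We answer these three questions.

Sec. 2 recalls the definitions. In sec. 3 we compute all matrix elements of the transform. In sec. 4 we bound the field in every state of finite energy, with the best possible power of the coupling. In sec. 5 we prove that the operator itself is smooth across the singularity, eq. (23). In sec. 6 we obtain its form at weak coupling, eq. (37). These two equations are the main results. In sec. 7 we compare the answer with the genus expansion, and sec. 8 states the limits of what has been shown.

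## 2. Review of the Black Hole Tachyon

The fermions move on the whole line with hamiltonian $h=\frac12(p^2-q^2)$. In the ground state $|0\rangle$ all levels below $\mu<0$ are filled, on both sides of the potential, and $g_{\rm str}=1/|\mu|$. The field of [1–3] is

$$
\hat T(u,v)=\int \frac{du'dv'\ \hat{\mathcal U}(u'+v',u'-v')}{|(u-u')(v-v')|^{1/2}},\qquad
\hat{\mathcal U}(p,q)=\int dx\,\psi^\dagger(q-\tfrac x2)e^{-ipx}\psi(q+\tfrac x2). \tag{1}
$$

We write $\delta\hat T$ for $\hat T$ normal ordered with respect to $|0\rangle$, and $\delta T$ for its expectation value. For small classical ripples on the fermi surface,

$$
[4(uv-\mu/2)\partial_u\partial_v+2(u\partial_u+v\partial_v)+1]\,\delta T=0 . \tag{2}
$$

The horizon is at $uv=0$ and the singularity at $uv=\mu/2$.

We use the chiral representation of [7]. Put $X=(p+q)/\sqrt2$ and $Y=(p-q)/\sqrt2=-i\partial_X$. Then $h$ generates dilatations, and its eigenfunctions are

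$$
\langle X|E,\sigma\rangle=(2\pi)^{-1/2}\,\vartheta(\sigma X)\,|X|^{-1/2+iE},\qquad \sigma=\pm . \tag{3}
$$

Let $\psi_\sigma(\epsilon)$ be the mode of energy $\mu+\epsilon$. Let $c_\sigma(\epsilon)$ equal $\psi_\sigma(\epsilon)$ for $\epsilon>0$ and $\psi^\dagger_\sigma(\epsilon)$ for $\epsilon<0$. The excitation energy is

$$
H=\sum_\sigma\int d\epsilon\,|\epsilon|\,c^\dagger_\sigma(\epsilon)c_\sigma(\epsilon). \tag{4}
$$

Parity sends $(u,v)$ to $(-u,-v)$, so it is enough to treat $u>0$. There we use

$$
\tau=\ln(\sqrt2\,u),\qquad z=2uv,\qquad Z=|z| .
$$

The Killing flow translates $\tau$, and the singularity is the orbit $z=\mu$. For a Schwartz function $f$ define

$$
\delta\hat T(f,z)=\int d\tau\,f(\tau)\,\delta\hat T(\tau,z),\qquad \tilde f(\omega)=\int d\tau\,f(\tau)e^{-i\omega\tau}. \tag{5}
$$

This average runs parallel to the singularity, so it does not remove the classical divergence.

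Below, $A\lesssim B$ means $A\le CB$. The constant may grow polynomially with the frequency $|\omega|$ and may depend on the number of derivatives taken. It is independent of $E$, $z$ and $\mu$ unless we say otherwise.

## 3. Exact Matrix Elements of the Hyperbolic Transform

Equation (1) says that $\hat T=\psi^\dagger K\psi$, where $K$ is the Weyl-ordered form of $2\pi|2(X-\sqrt2u)(Y-\sqrt2v)|^{-1/2}$. Since $\int dY|Y|^{-1/2}e^{iYx}=\sqrt{2\pi/|x|}$, its kernel is

$$
K(X,X')=\frac{\sqrt{2\pi}\;e^{i\sqrt2\,v(X-X')}}{|(X-X')(X+X'-2\sqrt2\,u)|^{1/2}} . \tag{6}
$$

A translation of phase space turns this into $\sqrt{2\pi}\,|X^2-X'^2|^{-1/2}=\int dk\,|k|^{-1/2}e^{ik(X^2-X'^2)}$, which is positive definite. Integrating it against $|X'|^{-1/2}$ gives $2\Gamma(\frac14)^2|X|^{-1/2}$. By Schur's test, at every point $(u,v)$,

$$
0\le K\le k_*\equiv2\Gamma(\tfrac14)^2 . \tag{7}
$$

Define $M$ by

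$$
\langle E+\tfrac\omega2,\sigma|K|E-\tfrac\omega2,\sigma'\rangle=\sqrt{2/Z}\;e^{-i\omega\tau}M_{\sigma\sigma'}(E,\omega;z). \tag{8}
$$

Insert (3) and (6), and change variables to

$$
X=\frac{\sigma\, r\,e^{\tau+\lambda/2}}{\cosh(\lambda/2)},\qquad X'=\frac{\sigma'\, r\,e^{\tau-\lambda/2}}{\cosh(\lambda/2)}
$$

if $\sigma'=\sigma$. If $\sigma'=-\sigma$, use $|\sinh(\lambda/2)|$ in the denominators. The result is

$$
\begin{aligned}
M_{\sigma\sigma}&=\frac14\int_{-\infty}^\infty d\lambda\,e^{-iE\lambda}\,\frac{(\cosh\frac\lambda2)^{i\omega}}{|\sinh\frac\lambda2|}\,F_\sigma\big(2z\tanh\tfrac\lambda2\big),\\
M_{\sigma,-\sigma}&=\frac14\int_{-\infty}^\infty d\lambda\,e^{-iE\lambda}\,\frac{|\sinh\frac\lambda2|^{i\omega}}{\cosh\frac\lambda2}\,F_{\sigma\,{\rm sgn}\lambda}\big(2z\coth\tfrac\lambda2\big),
\end{aligned} \tag{9}
$$

where

$$
F_\sigma(k)=\sqrt{\frac{|k|}{2\pi}}\int_0^\infty dr\;r^{-1/2-i\omega}\,|r-\sigma|^{-1/2}\,e^{i\sigma kr}. \tag{10}
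$$

To justify the order of integration, first replace $K$ by $e^{-\eta|X|}Ke^{-\eta|X|}$. This puts a decaying exponential into (10) and makes the integrals absolutely convergent. The bound (13) below holds uniformly in $\eta$, so we can let $\eta\to0$ by dominated convergence.

We shall need the diagonal

$$
\kappa(E;z)=\sqrt{2/Z}\,\sum_\sigma M_{\sigma\sigma}(E,0;z)\ \ge0 .
$$

At $\omega=0$ one has $F_++F_-=\sqrt{\pi|k|/2}\;e^{ik/2}(J_0-Y_0)(|k|/2)$. Thus $\kappa(\mu;z)$ reproduces, up to normalization, the exact background $\partial_\mu T_0$ in eq. (37) of [1].

**Estimates:**

Suppose $g$ is smooth for $r\ne0$ and $|(r\partial_r)^jg|\le\beta|r|^{\alpha-1}$ for $j\le n+N$, where $N>\alpha>0$. Then

$$
\Big|(k\partial_k)^n\int dr\,g(r)e^{ikr}\Big|\le C\beta\,|k|^{-\alpha}. \tag{11}
$$

Indeed, $k\partial_k$ acts on $g$ as $-\partial_r r$, so we may take $n=0$. Cut the integral smoothly at $|r|\sim1/|k|$. Bound the inner part directly and integrate the outer part by parts $N$ times.

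Now separate a neighbourhood of $r=1$ in $F_+$ by a smooth cutoff. This gives

$$
F_\sigma(k)=A_\sigma(k)+\delta_{\sigma+}\,e^{ik}B(k). \tag{12}
$$

The integrand of $A_\sigma$ is of size $\min(r^{-1/2},r^{-1})$. That of $B$ has compact support and differs from $|r-1|^{-1/2}$ by $O(|r-1|^{1/2})$. An $\omega$-derivative inserts $\ln r$. Using (11) with $\alpha=\frac14,\frac12,\frac32$ we get

$$
|(k\partial_k)^nA_\sigma|+|(k\partial_k)^nB|\lesssim\min(1,|k|^{1/4}), \tag{13}
$$

$$
|(k\partial_k)^n\partial_\omega A_\sigma|+|(k\partial_k)^n\partial_\omega B|\lesssim|k|^{1/4},\qquad |B-1|\lesssim|k|^{-1}. \tag{14}
$$

Let $\nabla=(\partial_E,\partial_\omega)$. The matrix $M$ has the following properties for all real $E$ and $\omega$.

(i) It is smooth in $z\neq0$. With constants that are locally uniform in $z$,

$$
|\partial_z^nM|+|\nabla\partial_z^nM|\lesssim(1+|E|)^n. \tag{15}
$$

(ii) For $Z\ge2$,

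$$
|M|\lesssim\ln Z,\qquad|\nabla M|\lesssim Z^{1/4}. \tag{16}
$$

(iii) For $z\ne0$,

$$
|M_{\sigma\sigma}|\lesssim(1+Z)^{5/4}|E|^{-1/4}. \tag{17}
$$

**Proof:** For (ii), take absolute values in (9) and use (13) and (14). For (iii), apply (11) to the $\lambda$-integral with $\alpha=\frac14$ and $N=1$, noting that $|k|\le2Z$.

For (i), observe that $z\partial_z$ acts on $F_\sigma$ as $k\partial_k$. By (13) and (14) we may differentiate under the integral, except where the factor $e^{ik}$ occurs with $k$ unbounded. This happens only in $M_{\sigma,-\sigma}$ near $\lambda=0$.

Cut that part off smoothly and use $y=2\coth(\lambda/2)$ as the variable. It becomes $\int dy\,e^{izy}g$, with $g$ supported in $|y|>2$ and

$$
|(y\partial_y)^j\partial_z^i g|+|(y\partial_y)^j\partial_z^i\nabla g|\lesssim(1+|E|)^j|y|^{-7/4}.
$$

After $n$ integrations by parts the integrand is $O((1+|E|)^n|y|^{-n-7/4})$. It can then be differentiated $n$ times in $z$. ∎

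Several other works are related to this one. Transforms similar to (1) appear in [8], and Weyl operators with hyperbolic symmetry are studied in [9]. The cubic phase that governs sec. 6 was noticed for the static background in eq. (40) of [1]. It is the same phase that gives Wigner functions their Airy form near a fermi surface [10]. The recent papers [11] concern different singularities, namely those of draining fermi seas and those of thermal correlators in complex time.

## 4. Energy Bounds the Field at the Singularity

No averaging is needed in this section. In any state, pure or mixed, with $\mathcal E=\langle H\rangle<\infty$, the field $\delta T(u,v)$ is **finite and continuous** for $uv\ne0$, and

$$
|\delta T(u,v)|\le\int_{|E-\mu|<1}\!dE\,\kappa(E;z)+2\Big[k_*\,\mathcal E\int_{|E-\mu|>1}\!dE\,\frac{\kappa(E;z)}{|E-\mu|}\Big]^{1/2}. \tag{18}
$$

In particular, for $|\mu|\ge4$ and $2\mu\le z\le\mu/2$,

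$$
|\delta T(u,v)|\lesssim\big(|\mu|^{-1/2}+|\mu|^{-1/4}\sqrt{\mathcal E}\,\big)\ln|\mu| . \tag{19}
$$

**Proof:** Let $\gamma$ be the one-body density matrix and $\Pi$ the projector on the fermi sea. Put $Q=\gamma-\Pi$ and $\epsilon=h-\mu$. As in [12], the Pauli principle $\gamma^2\le\gamma$ gives

$$
Q^2\le(1-\Pi)\gamma(1-\Pi)+\Pi(1-\gamma)\Pi .
$$

Hence $\||\epsilon|^{1/2}Q\|_2^2\le\mathcal E$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Also $\|Q\|\le1$.

Let $P$ project on $|\epsilon|\le1$, and put $W=(1-P)|\epsilon|^{-1/2}$. Then

$$
\delta T={\rm Tr}\,(PKP\,Q)+{\rm Tr}\,(KW\cdot|\epsilon|^{1/2}Q)+{\rm Tr}\,(WKP\cdot Q|\epsilon|^{1/2}). \tag{20}
$$

Since $K$ is positive and its kernel (8) is continuous, the trace norm of $PKP$ is the first integral in (18). By (7), $\|KW\|_2^2\le k_*{\rm Tr}\,WKW$, and this trace is the second integral. Both are finite by (15) and (17). So every term of (20) converges absolutely, and (20) is the limit of ${\rm Tr}\,KQ$ as an energy cutoff is removed. The Schwarz inequality gives (18).

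The operator $K^{1/2}(P+W)$ is strongly continuous in $(u,v)$. Its Hilbert–Schmidt norm is continuous by (15), (17) and dominated convergence. It is therefore continuous in that norm, and so (20) is continuous.

For (19), use (16) when $|E|<Z^5$ and (17) otherwise. The two integrals in (18) are then $O(Z^{-1/2}\ln Z)$ and $O(Z^{-1/2}\ln^2Z)$. ∎

Two examples show how far this can be improved.

• *The power $|\mu|^{-1/4}$ is optimal.* Take the point $u=-v=\sqrt{|\mu|/2}$ on the singularity. Let $\phi$ be the gaussian coherent state centred at $X=-Y=\sqrt{|\mu|}-d$, with $d\geq1$. Its Wigner function is positive, so $\langle\phi|K|\phi\rangle\ge c/d$ with $c$ independent of $\mu$.

For large $|\mu|$, $\epsilon$ has mean $\simeq2d\sqrt{|\mu|}$ and variance $\simeq|\mu|$ in this state. Chebyshev's inequality gives $\|\Pi\phi\|\le1/d$. Thus $\|K^{1/2}(1-\Pi)\phi\|\ge\sqrt{c/d}-\sqrt{k_*}/d$, which is positive for a large fixed $d$.

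Now move one fermion from the levels $-1<\epsilon<0$ into $(1-\Pi)\phi$. The hole contributes $O(|\mu|^{-1/2}\ln|\mu|)$. So $\delta T$ stays above a positive constant, while $\mathcal E=O(|\mu|^{1/2})$.

• *The condition $uv\neq0$ cannot be dropped.* At $u=v=0$, $K$ annihilates odd wave functions. On even ones it multiplies by $4\sqrt\pi\int_0^\infty d\lambda\,\cos E\lambda\,(\sinh\lambda)^{-1/2}$. This is strictly positive because $(\sinh\lambda)^{-1/2}$ is strictly convex and decreases to zero.

Move $n$ fermions from odd levels with $-n^{-2}<\epsilon<0$ to even levels with $0<\epsilon<n^{-2}$. Then $\delta T(0,0)$ grows like $n$, while $\mathcal E\le2/n$. Energy controls the field at the singularity but not where the horizons cross.

## 5. All Correlation Functions Are Smooth Across the Singularity

To pass from matrix elements to operators we need a bound on bilinears

$$
\hat R=\int d\epsilon_1d\epsilon_2\,R(\epsilon_1,\epsilon_2):\!\psi^\dagger(\epsilon_1)\psi(\epsilon_2)\!:\,,\qquad \epsilon_{1,2}=E-\mu\pm\omega/2 ,
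$$

where the indices $\sigma$ are suppressed. The bound is a variant of the Glimm–Jaffe estimates [13]. There is no gap, so $H$ does not control the number of soft pairs, and the fermi level must be treated separately.

Let $\Lambda\ge2$, and suppose that

$$
|R|\le\beta\,\frac{(1+|E-\mu|)^m}{(1+|\omega|)^{m+2}}\ \ \text{everywhere},\qquad
|\nabla R|\le\frac{\beta\Lambda}{1+|\omega|}\ \ \text{if }\min_i|\epsilon_i|\le1 . \tag{21}
$$

Then

$$
\|\hat R\Psi\|\le C_m\,\beta\sqrt{\ln\Lambda}\;\|(1+H)^{m+1}\Psi\| . \tag{22}
$$

**Proof:** It suffices to take $\Psi$ with bounded energy and finitely many particles and holes. Split $\hat R$ into four blocks according to the signs of $\epsilon_1$ and $\epsilon_2$.

Three blocks contain an annihilation operator. Each has the form $\int d\epsilon\,V(\epsilon)c(\epsilon)$ over a half line, where $V(\epsilon)$ is a fermion field smeared with a row or column of $R$. The norm of a smeared fermion field is the $L^2$ norm of the smearing function. So (21) gives

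$$
\|V(\epsilon)\|\le C\beta(1+|\epsilon|)^m,\qquad \|V(\epsilon)-V(0)\|\le C\beta\Lambda|\epsilon|\quad(|\epsilon|\le1).
$$

Subtract $V(0)\int_{|\epsilon|<1/\Lambda}d\epsilon\,c(\epsilon)$, whose norm is at most $C\beta$, and call the remaining coefficient $V_1$. With $\nu(\epsilon)=|\epsilon|(1+|\epsilon|)^{2m+1}$,

$$
\Big\|\int V_1c\,\Psi\Big\|^2\le\int\frac{\|V_1\|^2}{\nu}\,\int\nu\,\|c\Psi\|^2\le C\beta^2\ln\Lambda\ \langle\Psi|H(1+H)^{2m+1}|\Psi\rangle .
$$

The fourth block $\mathcal B^\dagger$ creates a pair, and its adjoint $\mathcal B$ is of the type just treated. The commutator $[\mathcal B,\mathcal B^\dagger]$ equals $\int_{\epsilon_1>0>\epsilon_2}|R|^2$ minus positive one-body operators. In this quadrant $|E-\mu|\le\omega/2$, so the integral is at most $C\beta^2$. Hence $\|\mathcal B^\dagger\Psi\|^2\le\|\mathcal B\Psi\|^2+C\beta^2\|\Psi\|^2$. ∎

Let $\mathcal F_\infty$ be the dense space of states in which all moments of $H$ are finite. Our first main result holds for every $\mu<0$. **The operator $\delta\hat T(f,z)$ maps $\mathcal F_\infty$ to itself and is infinitely differentiable in $z\ne0$, in particular at $z=\mu$.** For all $j,n\ge0$,

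$$
\|(1+H)^j\,\partial_z^n\,\delta\hat T(f,z)\Psi\|\le C\,\|(1+H)^{j+n+1}\Psi\|, \tag{23}
$$

where $C$ depends on $f,j,n,\mu$ and is locally uniform in $z$. Consequently every correlation function

$$
\langle\Psi'|\,\delta\hat T(f_1,z_1)\cdots\delta\hat T(f_N,z_N)\,|\Psi\rangle,\qquad\Psi,\Psi'\in\mathcal F_\infty, \tag{24}
$$

is jointly smooth in the $z_i\ne0$. Any number of the operators may sit on the singularity.

**Proof:** The kernel of $\partial_z^n\delta\hat T(f,z)$ is $\tilde f(\omega)\,\partial_z^n(\sqrt{2/Z}\,M)$. If $\min|\epsilon_i|\le1$ then $|E-\mu|\le1+|\omega|/2$. So by (15) this kernel obeys (21) with $m=n$, and (22) gives (23) for $j=0$.

Commuting $H$ through a bilinear multiplies its kernel by $\omega$, which only changes $f$. This gives (23) for all $j$.

The same bounds applied to the Taylor remainder of the kernel show that these operators are the $z$-derivatives, in each of the norms $\|(1+H)^j\cdot\|$. The statement about (24) follows from the Leibniz rule. ∎

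This argument uses neither positivity nor any matching between the two sides of $r=1$ or of $\lambda=0$. It therefore still holds if the kernel in (1) is multiplied by a different constant in each quadrant of $(u-u',v-v')$. Up to reflections of the coordinates, this covers the transforms $T^\pm_\pm$ of [6].

## 6. The Operator That Replaces the Logarithm

Let $z<0$, and define

$$
\rho=E/z,\qquad w=z-E,\qquad \ell=(Z/4)^{1/3},\qquad s=w/\ell=(2Z)^{2/3}(\rho-1). \tag{25}
$$

**Classical modes:**

Replace the hyperbolic functions in the first line of (9) by their leading terms at small $\lambda$. For $\rho>0$, $\rho\neq1$, do the $\lambda$-integral first, with damping factors as in sec. 3. This gives

$$
C_\sigma(\omega,\rho)\equiv\frac12\int\frac{d\lambda}{|\lambda|}e^{-iE\lambda}F_\sigma(z\lambda)
=\frac12\int_0^\infty\frac{dr\;r^{-1/2-i\omega}}{|(r-\sigma)(r-\sigma\rho)|^{1/2}} . \tag{26}
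$$

At $E=\mu$, the function $Z^{-1/2}e^{-i\omega\tau}C_\sigma$ is the transform of a ripple on one branch of the fermi surface, and so solves (2). We remove its logarithm by defining

$$
D_\sigma(\omega,\rho)=C_\sigma(\omega,\rho)+\delta_{\sigma+}\ln|1-\rho| .
$$

For $\rho,\rho'\in[\frac14,4]$ we have

$$
|D_\sigma(\omega,\rho)-D_\sigma(\omega,\rho')|\lesssim|\rho-\rho'|^{1/2},\qquad|\partial_\omega^jD_\sigma|\lesssim1, \tag{27}
$$

$$
D_+(\omega,1)=\frac\pi2+\ln4-\gamma_E-{\rm Re}\,\frac{\Gamma'}{\Gamma}\Big(\frac12+i\omega\Big),\qquad D_-(\omega,1)=\frac{\pi}{2\cosh\pi\omega}, \tag{28}
$$

where $\gamma_E$ is Euler's constant.

**Proof:** Put $\rho=e^{2d}$ and $r=e^{d+\theta}$. Then $C_\sigma=e^{-(1/2+i\omega)d}I_\sigma$, with

$$
I_\sigma=\int_0^\infty d\theta\,\cos\omega\theta\;|2\cosh\theta-2\sigma\cosh d|^{-1/2}.
$$

$I_-$ is smooth in $d$ and elementary at $d=0$.

In $I_+$ put $\xi=2\sinh\frac\theta2$ and $\xi_0=2|\sinh\frac d2|$. Then $I_+=\int_0^\infty d\xi\,g(\xi)|\xi^2-\xi_0^2|^{-1/2}$ with $g=\cos\omega\theta/\cosh\frac\theta2$. Scaling $\xi$ and using $\int g'=-1$, we find

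$$
\xi_0\,\partial_{\xi_0}I_++1=\int_0^\infty d\xi\,g'(\xi)\big[\xi\,|\xi^2-\xi_0^2|^{-1/2}-1\big]=O(\xi_0).
$$

So $I_++\ln\xi_0$ is Lipschitz. Therefore $D_+$ is a Lipschitz function plus a smooth multiple of $d\ln|d|$. Each $\omega$-derivative brings down $d$ or $\theta$, either of which removes the divergence. This proves (27).

Finally, split $I_+$ at $\theta=\eta$, with $|d|\ll\eta\ll1$. Up to vanishing terms the lower part is $\frac\pi2+\ln(2\eta/|d|)$. By Gauss's integral for $\Gamma'/\Gamma$, the upper part is $-\ln\eta-\gamma_E-{\rm Re}\,(\Gamma'/\Gamma)(\frac12+i\omega)$. Since $|1-\rho|\simeq2|d|$, we obtain (28). ∎

**Exact modes:**

Let ${\rm Gi}(s)=\frac1\pi\int_0^\infty dt\,\sin(st+t^3/3)$ be Scorer's function, which is bounded on the real line [14]. Define the entire function

$$
G(s)=\frac{2\gamma_E+\ln3}{3}-\pi\int_0^s dt\,{\rm Gi}(t). \tag{29}
$$

Comparing derivatives and values at $s=0$ shows that $G$ is the limit of $\int_\eta^\infty\frac{dt}t\cos(st+t^3/3)+\ln\eta+\gamma_E$ as $\eta\to0$. Setting $t=\ell\lambda$, we get

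$$
G(s)+\ln|s|=\frac12\int\frac{d\lambda}{|\lambda|}\,e^{iw\lambda}\big(e^{iZ\lambda^3/12}-1\big). \tag{30}
$$

This tends to zero as $s\to\pm\infty$.

Uniformly for $z\le-2$ and $\frac14\le\rho\le4$, the exact matrix elements are

$$
M_{\sigma\sigma'}=\delta_{\sigma\sigma'}\Big[D_\sigma(\omega,\rho)+\delta_{\sigma+}\Big(\frac23\ln2Z+G(s)\Big)\Big]+O(Z^{-1/5}). \tag{31}
$$

For $s$ in a bounded set the error is $O(Z^{-2/3})$.

**Proof:** We use van der Corput's lemma [15]. If a real phase obeys $|\phi^{(j)}|\ge\Lambda$ on an interval, then $|\int ge^{i\phi}|\le C\Lambda^{-1/j}(\sup|g|+\int|g'|)$. This holds for $j=2$, and for $j=1$ if $\phi'$ is monotonic. We may assume that $Z$ is large and, by continuity, that $\rho\ne1$.

*Off-diagonal elements.* The region $|\lambda|<1/Z$ contributes $O(1/Z)$. Outside it the amplitudes have total variation $O(\ln Z)$, by (13). The two phases have derivatives $|E|$ and $|E|+Z/\sinh^2\frac\lambda2$. The case $j=1$ gives $O(Z^{-1}\ln Z)$.

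*Diagonal elements.* Put $k=2z\tanh\frac\lambda2$ and

$$
\varphi(\lambda)=\lambda-2\tanh\tfrac\lambda2=\tfrac1{12}\lambda^3+O(\lambda^5),\qquad\varphi'=\tanh^2\tfrac\lambda2 ,
$$

$$
(a,b)=\frac{\lambda\,(\cosh\frac\lambda2)^{i\omega}}{2\sinh\frac\lambda2}\,\big(A_\sigma(k),B(k)\big),\qquad(a_0,b_0)=\big(A_\sigma(z\lambda),B(z\lambda)\big).
$$

The prefactor and the ratio $k/z\lambda$ are both $1+O(\lambda^2)$. So by (13),

$$
|(\lambda\partial_\lambda)^j(a-a_0)|+|(\lambda\partial_\lambda)^j(b-b_0)|\lesssim\min(\lambda^2,1). \tag{32}
$$

Subtracting (26) from (9) gives

$$
M_{\sigma\sigma}-C_\sigma=\frac12\int\frac{d\lambda}{|\lambda|}\Big[e^{-iE\lambda}(a-a_0)+\delta_{\sigma+}e^{iw\lambda}\big(be^{iZ\varphi}-b_0\big)\Big]. \tag{33}
$$

The first term is $O(Z^{-2})$, by (11) with $\alpha=2$. This settles $\sigma=-$.

For $\sigma=+$, the bracket in (31) equals $C_++G(s)+\ln|s|$. By (30) it remains to bound

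$$
\int\frac{d\lambda}{|\lambda|}\,e^{iw\lambda}\Big[be^{iZ\varphi}-e^{iZ\lambda^3/12}-(b_0-1)\Big]. \tag{34}
$$

Split this smoothly into an outer part, $|\lambda|\ge1$, and an inner part, $|\lambda|\le2$.

*Outer part.* The term $b_0-1$ gives $O(1/Z)$, by (14). The cubic term gives $O(Z^{-1/2})$, by the case $j=2$. For the remaining term, on $n\le|\lambda|\le n+1$ the amplitude $b/|\lambda|$ and its derivative are $O(e^{-n/2})$, while $|\varphi''|\gtrsim e^{-n}$. This interval contributes $O(\min(e^{-n/2},Z^{-1/2}))$, and the sum over $n$ is $O(Z^{-1/2}\ln Z)$.

If $s$ is bounded, both phases have monotonic derivatives $\gtrsim Z$. The whole outer part is then $O(1/Z)$.

*Inner part.* Write the bracket in (34) as

$$
(b_0-1)(e^{iZ\varphi}-1)+(b-b_0)e^{iZ\varphi}+\big(e^{iZ\varphi}-e^{iZ\lambda^3/12}\big). \tag{35}
$$

By (14), the first term contributes $\lesssim\int d\lambda\,(Z\lambda^2)^{-1}\min(1,Z|\lambda|^3)\lesssim Z^{-2/3}$.

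Divide the other two terms smoothly into dyadic pieces $|\lambda|\sim L$. The second term has amplitude $O(L^2)$. The third can be left as two exponentials of amplitude one. It can also be written as

$$
\int_0^1dt\;iZ\big(\varphi-\tfrac1{12}\lambda^3\big)e^{iZ\varphi_t},\qquad\varphi_t=t\varphi+(1-t)\tfrac1{12}\lambda^3 ,
$$

with amplitude $O(ZL^5)$.

Since $|\varphi_t''|\gtrsim L$, each piece is bounded by its amplitude times $(1+ZL^3)^{-1/2}$, whatever the value of $w$. The total is

$$
\sum_L\frac{L^2+\min(1,ZL^5)}{(1+ZL^3)^{1/2}}\lesssim Z^{-1/5}. \tag{36}
$$

If $s$ is bounded, then $|w+Z\varphi_t'|\gtrsim ZL^2$ once $ZL^3$ exceeds a constant. Two integrations by parts give the factor $(1+ZL^3)^{-2}$ instead. The total becomes $\sum_L(L^2+ZL^5)(1+ZL^3)^{-2}\lesssim Z^{-2/3}$. ∎

**The operator:**

Let $J_\sigma[\phi]$ be the bilinear of the fermion $\psi_\sigma$ with kernel $\phi(\omega)$. These are ordinary chiral currents. In the ground state they are exactly gaussian [16], with

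$$
\langle J_\sigma[\phi]J_{\sigma'}[\phi']\rangle=\delta_{\sigma\sigma'}\int_0^\infty d\omega\,\omega\,\phi(-\omega)\phi'(\omega).
$$

Our second main result is that, for $|\mu|\ge4$ and $2\mu\le z\le\mu/2$,

$$
\boxed{\ \sqrt{\frac Z2}\;\delta\hat T(f,z)=\Big[\frac23\ln2Z+G\Big(\frac{z-\mu}{\ell}\Big)\Big]J_+[\tilde f]+\sum_\sigma J_\sigma\big[D_\sigma(\cdot\,,\mu/z)\tilde f\,\big]+\hat R\ } \tag{37}
$$

where

$$
\|(1+H)^j\hat R\Psi\|\le C_{f,j}\,|\mu|^{-1/5}\sqrt{\ln|\mu|}\;\|(1+H)^{j+2}\Psi\| . \tag{38}
$$

If $(z-\mu)/\ell$ stays bounded, the exponent $\frac15$ improves to $\frac13$.

**Proof:** The kernel of $\hat R$ is $\tilde f$ times the difference between $M(E,\omega;z)$ and the main term of (31) at $E=\mu$.

For $|E-\mu|\le|\mu|/2$ we can use (31). By (27) and the boundedness of $G'$, moving from $E$ to $\mu$ changes the main term by

$$
O\big(|E-\mu|/\ell+|E-\mu|^{1/2}Z^{-1/2}\big)=O\big(Z^{-1/3}(1+|E-\mu|)\big).
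$$

For $|E-\mu|>|\mu|/2$, both $M$ and the main term are $O(\ln Z)$, which is within the same bound. So (21) holds with $m=1$ and $\beta=C_f|\mu|^{-1/5}$. By (16) and (27) we may take $\Lambda=|\mu|$. Then (22) gives (38), with powers of $H$ treated as in sec. 5.

Now let $(z-\mu)/\ell$ be bounded. For $|E-\mu|\le\ell$ the error in (31) is $O(Z^{-2/3})$. Otherwise it is $O(1)$, and hence $O(|E-\mu|/\ell)$. So we may take $\beta=C_f|\mu|^{-1/3}$. ∎

In the linearized classical theory, the coefficient of $J_+[\tilde f]$ in the first term of (37) is $-\ln|1-\mu/z|$. The replacement of this logarithm has three consequences.

• *Width.* The logarithm is cut off at $|1-\mu/z|\sim g_{\rm str}^{2/3}$. In the metric $du\,dv/(uv-\mu/2)$ this is a proper time of order $g_{\rm str}^{1/3}$ from the singularity. The profile $G$ depends on neither the frequency nor the state.

• *Height.* Since $G$ is bounded above, the largest value of the coefficient is $\frac23\ln(1/g_{\rm str})+O(1)$.

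• *Correlations.* Equations (37) and (38) give all ground state correlators at leading order by Wick's theorem. For example, for real $f$ the variance on the singularity is

$$
\langle\delta\hat T(f,\mu)^2\rangle=\frac{2}{|\mu|}\int_0^\infty d\omega\,\omega\,|\tilde f|^2\Big[\mathcal L(\omega)^2+\frac{\pi^2}{4\cosh^2\pi\omega}\Big]+O\big(|\mu|^{-4/3}\ln^{3/2}|\mu|\big), \tag{39}
$$

$$
\mathcal L(\omega)=\frac13\ln(768\,\mu^2)+\frac\pi2-\frac{\gamma_E}{3}-{\rm Re}\,\frac{\Gamma'}{\Gamma}\Big(\frac12+i\omega\Big).
$$

Ref. [3] describes two smoothing mechanisms: the energy spread $\Delta$ of a blip on the fermi surface, and loop corrections. Both are contained in (31), since a blip averages $G((z-E)/\ell)$ over its range of $E$. The spread sets the width when $\Delta\gg\ell$, and loop corrections set it when $\Delta\ll\ell$.

## 7. Comparison with the Genus Expansion

Between the horizon and the singularity $s$ is positive. For large $s$ one has [14]

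$$
G(s)\sim-\ln s+\sum_{n\ge1}\frac{(3n-1)!}{n!\,(3s^3)^n}. \tag{40}
$$

At $E=\mu$ and fixed $z/\mu$, the $n$-th term is of order $g_{\rm str}^{2n}$.

Behind the singularity $s$ is negative and the series alternates. Its Borel sum is

$$
G_B(s)=-\ln|s|+\int_0^\infty\frac{dt}{t}\,e^{st}\big(e^{-t^3/3}-1\big).
$$

Here $G_B'=\pi\,{\rm Hi}$, where Hi is the other Scorer function. Since ${\rm Gi}+{\rm Hi}={\rm Bi}$,

$$
G(s)-G_B(s)=-\pi\int_{-\infty}^s dt\,{\rm Bi}(t). \tag{41}
$$

Summing (40) to all orders therefore misses an oscillating term.

This term persists outside the thin layer. At fixed $\rho>0$, $\rho\ne1$, as $Z\to\infty$,

$$
M_{++}=C_++\vartheta(1-\rho)\sqrt{\frac{\pi}{2Z}}\,\frac{\rho^{-i\omega/2}}{(1-\rho)^{3/4}}\cos\Big(|E|(\sinh\lambda_0-\lambda_0)-\frac\pi4\Big)+O(Z^{-3/2}), \tag{42}
$$

where $\cosh^2(\lambda_0/2)=1/\rho$ and $\lambda_0>0$.

**Proof:** Start from (33). Near $\lambda=0$, where $\varphi'<|1-\rho|/2$, write

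$$
be^{iZ\varphi}-b_0=(b-b_0)e^{iZ\varphi}+b_0\int_0^1dt\,iZ\varphi\,e^{itZ\varphi}.
$$

With the factor $e^{iw\lambda}$ included, all phases have derivative of order $Z$. Integrating by parts, a dyadic piece is $O((L^2+ZL^3)(1+ZL)^{-4})$. These sum to $O(Z^{-2})$.

Elsewhere, integration by parts gives $O(Z^{-2})$ except near zeros of $w+Z\varphi'$. Such zeros exist only for $\rho<1$, and lie at $\pm\lambda_0$. There the phase is $\mp|E|(\sinh\lambda_0-\lambda_0)$ and its second derivative is $\pm Z\rho\sqrt{1-\rho}$. Also $B=1+O(1/Z)$. Stationary phase gives (42). ∎

Behind the singularity, the leading correction to a matrix element at $E=\mu$ is thus of order $g_{\rm str}^{1/2}$, with a phase of order $1/g_{\rm str}$. Its amplitude exceeds every loop term in (40).

## 8. Concluding Remarks

The absence of a singularity proposed in [1–3] holds for the quantum field itself. Off the horizon it holds for expectation values in all states of finite energy, and for all correlation functions in states with finite energy moments. At weak coupling the divergence is replaced by a chiral current with a coefficient of order $\ln(1/g_{\rm str})$.

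There are three limits to these results. First, the correlation functions are averaged along Killing orbits, and we make no claim about products of fields at a single point. Second, the horizon is excluded, and the example in sec. 4 shows that some such restriction is needed.

Third, these are statements about the operator (1) in the fermion theory. Whether that theory describes string theory in a black hole background has been disputed [17], and the Euclidean black hole is usually associated with the non-singlet sectors of the matrix model [18]. Our proofs do not depend on this identification and do not settle it.
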